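\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\title[The weak order of generalized Fujiwara schemes]{A short proof of the weak order of generalized Fujiwara schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\begin{document}

\begin{abstract}
Oshima, Teichmann and Velu\v{s}\v{c}ek showed that a suitable linear combination of $m$ schemes of Ninomiya--Victoir type has weak order $2m$. We give a short proof, which uses one telescoping sum and an induction over the moment conditions on the weights. No expansion of the global error is constructed. The resulting estimate also involves fewer derivatives of the test function.
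\end{abstract}
\maketitle

\section{Introduction}

We work with splitting schemes of Ninomiya--Victoir type \cite{NV} in the following setting. Let $(B^1,\dots,B^d)$, $d\ge1$, be a standard Brownian motion, put $B^0_t:=t$, and let $X$ solve the Stratonovich equation
\begin{equation}\label{sde}
X(t,x)=x+\sum_{i=0}^d\int_0^tV_i(X(u,x))\circ dB^i_u,\qquad x\in\R^N .
\end{equation}
The vector fields $V_i$ and all test functions $g$ are of class $C_b^\infty$, that is, smooth and bounded together with all their derivatives. We write $\|g\|_k:=\max_{0\le l\le k}\|\nabla^lg\|_\infty$. Let $P_tg(x):=E[g(X(t,x))]$, and let $P^{(i)}_t$ be the semigroup obtained by keeping only the $i$-th integral in \eqref{sde}. The generators of $P^{(0)},\dots,P^{(d)}$ and $P$ are
\[
\A_0:=V_0,\qquad \A_i:=\tfrac12V_i^2\quad(1\le i\le d),\qquad \A:=\A_0+\dots+\A_d .
\]
For $\theta\in\N=\{1,2,\dots\}$, a step of length $h$ with $\theta$ substeps is the operator
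\[
Q^{[\theta]}_h:=\frac12\Bigl(P^{(0)}_{h/\theta}\cdots P^{(d)}_{h/\theta}\Bigr)^\theta+\frac12\Bigl(P^{(d)}_{h/\theta}\cdots P^{(0)}_{h/\theta}\Bigr)^\theta .
\]
A time horizon $T>0$ and distinct numbers $\theta_1,\dots,\theta_m\in\N$ are fixed throughout.

\begin{defi}[generalized Fujiwara scheme, \cite{OTV}]\label{def:scheme}
Let $f=(f_1,\dots,f_m)$ be the unique solution of the Vandermonde system
\begin{equation}\label{weights}
\sum_{i=1}^mf_i=1,\qquad \sum_{i=1}^mf_i\theta_i^{-2l}=0\quad(1\le l\le m-1).
\end{equation}
The \emph{generalized Fujiwara scheme} is the family $Q_{T,n}:=\sum_{i=1}^mf_i\bigl(Q^{[\theta_i]}_{T/n}\bigr)^n$, $n\in\N$.
\end{defi}

T.~Fujiwara \cite{Fujiwara} introduced such combinations and reached order six with them. The general case is the main theorem of K.~Oshima, J.~Teichmann and D.~Velu\v{s}\v{c}ek \cite[Theorem 4]{OTV}: for all $n\in\N$ and $g\in C_b^\infty(\R^N)$,
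\begin{equation}\label{main}
\|P_Tg-Q_{T,n}g\|_0\le\frac{C}{n^{2m}}\|g\|_k,
\end{equation}
where $k=2(2m+1)(d+1)\sum_i\theta_i$. In Theorem \ref{theo:main} we prove \eqref{main} with $k=6m+1$. This contains the original statement, in which $k\ge8m+4$.

The proof in \cite{OTV} iterates the telescoping identity $m$ times in an algebra of noncommutative series. It then finds cancellations in the resulting nested sums, bounds their coefficients uniformly in $n$, and transfers the outcome from series to operators.\footnote{Numbering and comparisons refer to the 2009 preprint of \cite{OTV}. We have not consulted the full text of the journal version.} Iterated telescoping is also the basis of the random grid schemes of A.~Alfonsi and V.~Bally \cite{AB}. The classical way to justify an extrapolation is to construct an asymptotic expansion of the global error first. This is done in \cite{Gragg,HL} for ordinary differential equations, in \cite{TT} for the Euler scheme, in \cite{GK} and \cite[Section 4]{DT} for splitting schemes, and recently in \cite{Koudjinan} for Chernoff products. For the present scheme one would also have to track how the coefficients depend on $\theta$, because $Q^{[\theta]}_h$ is in general different from $(Q^{[1]}_{h/\theta})^\theta$.

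We avoid both the nested sums and the global expansion by proving the estimate for all weight vectors at once. After telescoping once, the error for weights $w_i$ is expressed through errors of the same kind for the weights $w_i\theta_i^{-2j}$. The new weights have lost $j$ of the moment conditions, but they come with a factor $h^{2j}$, and so an induction closes. This induction is the contribution of the present note; we do not know of an earlier use of it. The facts about a single step are known. We prove them again, so that only textbook properties of \eqref{sde} are quoted.

Section \ref{sec:pre} collects these properties and the rule for multiplying Taylor expansions. Section \ref{sec:step} treats a single step, and Section \ref{sec:order} contains the induction, the main theorem and examples. In the appendix, which is not needed for the main theorem, we lower $k$ to $4m+2$.

\section{Analytic prerequisites and formal expansions}\label{sec:pre}

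Constants $C$ may change from line to line. They may depend on $T$, the vector fields, the numbers of substeps, the weights, and the orders of the norms and expansions involved. They never depend on the step size, the number of steps or the test function. All differential operators have coefficients in $C_b^\infty$, so that $\|Dg\|_k\le C\|g\|_{k+r}$ if $D$ has order at most $r$.

\begin{prop}[{see \cite[Chapter V]{IW}}]\label{prop:standard}
The operators $P_t$ form a semigroup on $C_b^\infty(\R^N)$. For integers $k,s\ge0$ and $0\le t\le T$,
\begin{gather}
\|P_tg\|_0\le\|g\|_0,\qquad\|P_tg\|_k\le C\|g\|_k,\label{regularity}\\
P_tg=\sum_{p=0}^s\frac{t^p}{p!}\A^pg+\int_0^t\frac{(t-u)^s}{s!}P_u\A^{s+1}g\,du.\label{taylor}
\end{gather}
The same holds for $P^{(i)}_t$ and $\A_i$.
\end{prop}

These facts are classical. The second bound in \eqref{regularity} comes from differentiating $E[g(X(t,x))]$, since the $x$-derivatives of $X(t,x)$ have moments bounded uniformly in $x$ and $t\le T$. Formula \eqref{taylor} is It\^o's formula applied $s+1$ times.

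From now on $h$ is a step size and $t$ is a formal variable. Let $\mathcal S$ be the algebra of formal series $\sum_{p\ge0}t^pD_p$ in which $D_p$ is a differential operator of order at most $2p$.

\begin{defi}
Let $(R_h)_{0<h\le T}$ be linear maps of $C_b^\infty(\R^N)$ into itself with $\|R_hg\|_0\le\|g\|_0$. For a series in $\mathcal S$ we write $R_h\sim\sum_pt^pD_p$ if, for every $s\ge0$,
\[
\Bigl\|R_hg-\sum_{p\le s}h^pD_pg\Bigr\|_0\le Ch^{s+1}\|g\|_{2s+2}.
\]
\end{defi}

Proposition \ref{prop:standard} gives $P_h\sim e^{t\A}$ and $P^{(i)}_{h/\theta}\sim e^{t\A_i/\theta}$. The relation $\sim$ clearly respects averages. It also respects products, by a standard computation (compare \cite{Alfonsi,TK}).

\begin{lem}\label{lem:product}
If $R_h\sim\sum_pt^pD_p$ and $R'_h\sim\sum_qt^qD'_q$, then $R_hR'_h\sim\sum_{p,q}t^{p+q}D_pD'_q$.
\end{lem}
\begin{proof}
The difference $R_hR'_hg-\sum_{p+q\le s}h^{p+q}D_pD'_qg$ equals
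\[
R_h\Bigl(R'_h-\sum_{q\le s}h^qD'_q\Bigr)g+\sum_{q\le s}h^q\Bigl(R_h-\sum_{p\le s-q}h^pD_p\Bigr)D'_qg .
\]
Each term is bounded by $Ch^{s+1}\|g\|_{2s+2}$, because $R_h$ is a contraction and $\|D'_qg\|_{2(s-q)+2}\le C\|g\|_{2s+2}$.
\end{proof}

\section{How does one step depend on $\theta$?}\label{sec:step}

The next statement is Fujiwara's expansion \cite[Proposition 2.2]{Fujiwara}, here with a remainder estimate. We derive it from the observation that the reversed product is the adjoint method of the forward product. This device is familiar from geometric integration \cite{HLW} and from multi-product expansions \cite{Chin}.

\begin{prop}\label{prop:step}
There are differential operators $D_{p,j}$ of order at most $2p$, indexed by the integers with $0<2j<p$ and independent of $h$ and $\theta$, such that for all $s\ge1$, $\theta\in\N$ and $0<h\le T$,
\begin{equation}\label{onestep}
\Bigl\|\bigl(Q^{[\theta]}_h-P_h\bigr)g-\sum_{0<2j<p\le s}h^p\theta^{-2j}D_{p,j}\,g\Bigr\|_0\le Ch^{s+1}\|g\|_{2s+2}.
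\end{equation}
\end{prop}
\begin{proof}
The series $F(t):=e^{t\A_0}\cdots e^{t\A_d}=1+t\A+\cdots$ lies in $\mathcal S$, and hence so does its formal logarithm. Thus
\[
F(t)=\exp(tL(t)),\qquad L(t)=\sum_{b\ge0}t^bL_b,
\]
where $L_0=\A$ and $L_b$ has order at most $2b+2$. The reversed product is
\[
e^{t\A_d}\cdots e^{t\A_0}=F(-t)^{-1}=\exp(tL(-t)).
\]
Replace $t$ by $t/\theta$ and take $\theta$-th powers. By Lemma \ref{lem:product},
\[
Q^{[\theta]}_h\sim\frac{\exp(tL(t/\theta))+\exp(tL(-t/\theta))}2=1+\sum_{a\ge1}\frac{t^a}{a!}\cdot\frac{L(t/\theta)^a+L(-t/\theta)^a}2 .
\]
The last fraction is an even series in $t/\theta$ with constant term $\A^a$. Setting $p=a+2j$, we get
\begin{equation}\label{Dpj}
Q^{[\theta]}_h\sim e^{t\A}+\sum_{0<2j<p}t^p\theta^{-2j}D_{p,j},\qquad D_{a+2j,j}:=\frac1{a!}\sum_{b_1+\dots+b_a=2j}L_{b_1}\cdots L_{b_a}.
\end{equation}
The order of $D_{p,j}$ is at most $4j+2a=2p$. Subtracting $P_h\sim e^{t\A}$ gives \eqref{onestep}.
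\end{proof}

\section{The order of generalized Fujiwara schemes}\label{sec:order}

For $0<h\le T$ abbreviate $Q_i:=Q^{[\theta_i]}_h$. For an arbitrary vector $w\in\R^m$ and $n\ge0$ put
\[
\Err_n(w):=\sum_{i=1}^mw_i\bigl(Q_i^n-P_{nh}\bigr).
\]

\begin{theo}\label{theo:induction}
Let $s\in\N$ and suppose that $w\in\R^m$ satisfies
\begin{equation}\tag{$M_s$}
\sum_{i=1}^mw_i\theta_i^{-2l}=0\qquad\text{for all integers $l$ with }0<2l<s.
\end{equation}
Then $\|\Err_n(w)g\|_0\le Ch^s\|g\|_{3s+1}$ for all $g\in C_b^\infty(\R^N)$ and all $h$, $n$ with $nh\le T$.
\end{theo}
\begin{proof}
We use strong induction on $s$. For $0\le\nu<n$ put $g_\nu:=P_{(n-1-\nu)h}\,g$, so that $\|g_\nu\|_{3s+1}\le C\|g\|_{3s+1}$ by \eqref{regularity}. Insert \eqref{onestep} into the telescoping sum
\[
\bigl(Q_i^n-P_{nh}\bigr)g=\sum_{\nu=0}^{n-1}Q_i^\nu(Q_i-P_h)g_\nu ,
\]
multiply by $w_i$ and sum over $i$. Since the $Q_i$ are contractions for $\|\cdot\|_0$ and $2s+2\le3s+1$, we obtain
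\begin{equation}\label{recursion}
\Err_n(w)g=\sum_{\nu=0}^{n-1}\ \sum_{0<2j<p\le s}h^p\Bigl[\sum_{i=1}^mw_i\theta_i^{-2j}Q_i^\nu\Bigr]D_{p,j}\,g_\nu+\rho,\qquad\|\rho\|_0\le Cnh^{s+1}\|g\|_{3s+1}.
\end{equation}
As $nh\le T$, it suffices to bound each term of the double sum by $Ch^{s+1}\|g\|_{3s+1}$. For $s\le2$ there are no such terms, which starts the induction.

Fix $p$ and $j$ with $0<2j<p\le s$, and put
\[
w'_i:=w_i\theta_i^{-2j},\qquad r:=s+1-p\in\{1,\dots,s-2\}.
\]
Condition $(M_s)$ with $l=j$ says that $\sum_iw'_i=0$. Hence the square bracket in \eqref{recursion} equals $\Err_\nu(w')$. Moreover $w'$ satisfies $(M_r)$, because $0<2l<r$ implies $0<2(l+j)<r+2j\le s$. The induction hypothesis, applied to the test function $D_{p,j}g_\nu$, gives
\begin{equation}\label{count}
h^p\|\Err_\nu(w')D_{p,j}g_\nu\|_0\le Ch^{p+r}\|D_{p,j}g_\nu\|_{3r+1}\le Ch^{s+1}\|g_\nu\|_{3r+1+2p}.
\end{equation}
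Since $p\ge3$, we have $3r+1+2p=3s+4-p\le3s+1$, and the required bound follows.
\end{proof}

\begin{theo}\label{theo:main}
The generalized Fujiwara scheme has weak order $2m$. More precisely, there is a constant $C$ such that
\[
|P_Tg(x)-Q_{T,n}g(x)|\le\frac C{n^{2m}}\|g\|_{6m+1}
\]
for all $n\in\N$, $x\in\R^N$ and $g\in C_b^\infty(\R^N)$. In particular \eqref{main} holds with $k=2(2m+1)(d+1)\sum_i\theta_i$. Each $Q_{T,n}$ is linear and continuous for the supremum norm.
\end{theo}
\begin{proof}
Take $h=T/n$. By \eqref{weights}, the vector $f$ satisfies $(M_{2m})$ and $\Err_n(f)=Q_{T,n}-P_T$. The estimate is therefore Theorem \ref{theo:induction} with $s=2m$. Continuity follows from $\|Q_{T,n}g\|_0\le\sum_i|f_i|\,\|g\|_0$.
\end{proof}

\begin{ex}
For $m=1$ only the remainder $\rho$ is present in \eqref{recursion}. This is the usual proof that each $(Q^{[\theta]}_{T/n})^n$ has order two.
\end{ex}

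\begin{ex}
For $m=2$ and $(\theta_1,\theta_2)=(1,2)$ we have $f=(-\frac13,\frac43)$. Only $j=1$ occurs in \eqref{recursion}, and the bracket is $\frac13(Q_2^\nu-Q_1^\nu)$. This is a difference of two second order approximations of $P_{\nu h}$, so it is $O(h^2)$ on smooth functions. The total error is therefore $O(n\cdot h^3\cdot h^2)=O(h^4)$.
\end{ex}

\begin{ex}
Fujiwara's sixth order scheme has $(\theta_1,\theta_2,\theta_3)=(1,2,3)$ and $f=(\frac1{24},-\frac{16}{15},\frac{81}{40})$. For $j=1$ the bracket has the weights $(\frac1{24},-\frac4{15},\frac9{40})$, is $O(h^4)$, and comes with $p\ge3$. For $j=2$ it has the weights $(\frac1{24},-\frac1{15},\frac1{40})$, is $O(h^2)$, and comes with $p\ge5$. Both contribute $O(nh^7)=O(h^6)$.
\end{ex}

\begin{rem}
The induction uses only two properties of the $Q_i$: they are contractions for $\|\cdot\|_0$, and they satisfy \eqref{onestep} for $1\le s\le2m$. No bound on the derivatives of $Q_i^ng$ is needed. Theorem \ref{theo:main} thus remains true when the flows of the $V_i$ are computed numerically, provided the resulting operators on $C_b^\infty(\R^N)$ keep these two properties.
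\end{rem}

\section{Appendix}

The Baker--Campbell--Hausdorff theorem was not used above. It states that, for noncommuting variables $x_0,\dots,x_d$, the homogeneous part of degree $b+1$ of $\log(e^{x_0}\cdots e^{x_d})$ is a linear combination of iterated commutators with $b+1$ entries; see \cite[Chapter 3]{Reutenauer}. With its help the factor $(d+1)\sum_i\theta_i$ can be removed from the original value of $k$.

\begin{prop}
Theorem \ref{theo:induction} holds with $\|g\|_{2s+2}$ in place of $\|g\|_{3s+1}$. Hence \eqref{main} holds with $k=2(2m+1)$.
\end{prop}
\begin{proof}
The commutator of scalar differential operators of orders $\alpha$ and $\beta$ has order at most $\alpha+\beta-1$. So $L_b$ has order at most $2(b+1)-b=b+2$. By \eqref{Dpj}, the order of $D_{p,j}$ is then at most $2j+2(p-2j)\le2p-2$. Now run the proof of Theorem \ref{theo:induction} with the index $2s+2$. The bound for $\rho$ holds with this index by \eqref{onestep} and \eqref{regularity}. The last index in \eqref{count} becomes $(2r+2)+(2p-2)=2s+2$, as required.
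\end{proof}

\begin{thebibliography}{99}
\bibitem{Alfonsi} A. Alfonsi, High order discretization schemes for the CIR process: application to affine term structure and Heston models, Math. Comp. 79 (2010), 209--237.
\bibitem{AB} A. Alfonsi and V. Bally, A generic construction for high order approximation schemes of semigroups using random grids, arXiv:1905.08548.
\bibitem{Chin} S. A. Chin, Multi-product splitting and Runge--Kutta--Nystr\"om integrators, arXiv:0809.0914.
\bibitem{DT} P. D\"orsek and J. Teichmann, Efficient simulation and calibration of general HJM models by splitting schemes, arXiv:1112.5330.
\bibitem{Fujiwara} T. Fujiwara, Sixth order methods of Kusuoka approximation, preprint UTMS 2006-7, University of Tokyo (cited after \cite{OTV}).
\bibitem{Gragg} W. B. Gragg, On extrapolation algorithms for ordinary initial value problems, SIAM J. Numer. Anal. 2 (1965), 384--403.
\bibitem{GK} I. Gy\"ongy and N. Krylov, An accelerated splitting-up method for parabolic equations, arXiv:math/0412338.
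\bibitem{HL} E. Hairer and C. Lubich, Asymptotic expansions of the global error of fixed-stepsize methods, Numer. Math. 45 (1984), 345--360.
\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, Geometric Numerical Integration, second edition, Springer, 2006.
\bibitem{IW} N. Ikeda and S. Watanabe, Stochastic Differential Equations and Diffusion Processes, second edition, North-Holland, 1989.
\bibitem{Koudjinan} C. E. Koudjinan, (Super-)fast convergence rates for Chernoff approximations via centered differences and Richardson extrapolation, arXiv:2610.16094.
\bibitem{NV} S. Ninomiya and N. Victoir, Weak approximation of stochastic differential equations and application to derivative pricing, Appl. Math. Finance 15 (2008), 107--121.
\bibitem{OTV} K. Oshima, J. Teichmann and D. Velu\v{s}\v{c}ek, A new extrapolation method for weak approximation schemes with applications, arXiv:0911.4380; Ann. Appl. Probab. 22 (2012), 1008--1045.
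\bibitem{Reutenauer} C. Reutenauer, Free Lie Algebras, Oxford University Press, 1993.
\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, Stochastic Anal. Appl. 8 (1990), 483--509.
\bibitem{TK} H. Tanaka and A. Kohatsu-Higa, An operator approach for Markov chain weak approximations with an application to infinite activity L\'evy driven SDEs, Ann. Appl. Probab. 19 (2009), 1026--1062.
\end{thebibliography}
\end{document}
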